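# A Dynamical Spin Glass Model of SOC: Marginal Stability along the Hysteresis Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add Gaussian couplings of Sherrington–Kirkpatrick type to the random-field Curie–Weiss model, give the $N$ spins a positive coercivity, and raise the external field slowly at zero temperature. We prove that this system organizes itself into a critical state, however weak the couplings and whatever the field. Every metastable state that it visits has a linear pseudogap, down to the scale $N^{-1/2+o(1)}$. Every interval of fields contains $N^{1/2+o(1)}$ avalanches, of mean size $N^{1/2+o(1)}$, and their sizes satisfy a power-law lower bound. For every positive coercivity and random-field strength, this establishes the pseudogap and the number of avalanches predicted by Pázmándi, Zaránd and Zimányi.

## 1. Introduction

Cerf and Gorny [2] built a Curie–Weiss model of self-organized criticality (SOC) by letting the configuration control the temperature. Since SOC in the sense of Bak, Tang and Wiesenfeld [1] is a property of an evolution, Gorny [4] then studied the Langevin dynamics of this model and obtained critical fluctuations for Gaussian spins.

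The feedback, however, has to be calibrated. Its interaction is $S_n^2/(2T_n)$, where $S_n$ is the sum of the spins and $T_n$ the sum of their squares. If we multiply it by $\beta$, then for Gaussian spins $S_n/\sqrt{nT_n}$ has density proportional to $(1-z^2)^{(n-3)/2}e^{\beta nz^2/2}$, which is critical only for $\beta=1$. Is there a natural mean-field spin dynamics that is critical whatever its coupling constants?

Physicists have proposed one. A random-field Curie–Weiss magnet, driven by a slowly increasing field, responds by avalanches, which are critical only at special values of the parameters [13]. In 1999, Pázmándi, Zaránd and Zimányi [12] found by simulations and scaling arguments that frustration removes the need for tuning: the Sherrington–Kirkpatrick (SK) model appears critical all along its hysteresis loop. They predicted that the density of local stabilities vanishes linearly at zero and that a sweep contains about $\sqrt N$ avalanches. We prove these two predictions for the random-field SK model with an arbitrarily small coercivity.

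**The model.** Fix $a\in\mathbb R$ and $b,R,\gamma>0$. Let $(g_{ij})_{i<j}$ and $(g_i)$ be independent standard Gaussian variables, and set
$$J_{ij}=J_{ji}=\frac aN+\frac{b\,g_{ij}}{\sqrt N},\qquad J_{ii}=0,\qquad h_i=Rg_i .$$
The *stability* of the spin $i$, in the configuration $\sigma\in\{-1,1\}^N$ and the external field $H$, is
$$\lambda_i(\sigma,H)=\gamma+\sigma_i\big((J\sigma)_i+h_i+H\big).$$
The spin is *unstable* if $\lambda_i\le0$, that is, if its local field opposes it by at least the coercivity $\gamma$.

We define a trajectory $(\sigma(t),H_t)_{t\ge0}$, in which $t$ counts the flips. The time $t$ is a *stop* if no spin is unstable at $(\sigma(t),H_t)$.

* If $t$ is not a stop, then $H_{t+1}=H_t$.
* If $t$ is a stop, then $H_{t+1}$ is the smallest field above $H_t$ at which a spin is unstable. If there is none, the sweep ends.
* We obtain $\sigma(t+1)$ by flipping one spin $i_{t+1}$ that is unstable at $(\sigma(t),H_{t+1})$.

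The choice of $i_{t+1}$ may depend on $i_1,\dots,i_t$, on the set of unstable spins and on their stabilities. We only require that it does not change when other spins are made more stable, possibly so much that they cease to be unstable. This covers the greedy rule, the sequential rule and, after conditioning on a random ordering for each step, the uniformly random rule.

We allow two kinds of initial condition. The first is $\sigma(0)\equiv-1$ and $H_0=-\infty$, which gives the ascending branch of the hysteresis loop. The second is a quench: $H_0$ is a fixed real number and $\sigma(0)$ is any deterministic configuration with at least $N/3$ spins equal to $-1$.

For a stop $t$ we write
$$\mathcal N_t(x)=\#\{i:\lambda_i(\sigma(t),H_t)\le x\}.$$

**Theorem 1.** *Let $M,\varepsilon>0$. With probability tending to $1$ as $N\to\infty$, every stop $t$ with $|H_t|\le M$ satisfies*
$$\forall x\in[N^{-1/2+\varepsilon},1]\qquad N^{1-\varepsilon}x^2\le\mathcal N_t(x)\le N^{1+\varepsilon}x^2 .$$

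An *avalanche* is a maximal run of flips that take place at the same field. Its *size* is its number of flips.

**Theorem 2.** *Let $\varepsilon>0$ and let $I\subset(H_0,+\infty)$ be a compact interval of positive length. Let $S_1,\dots,S_\nu$ be the sizes of the avalanches whose field lies in $I$. With probability tending to $1$ as $N\to\infty$,*
$$N^{1/2-\varepsilon}\le\nu\le N^{1/2+\varepsilon},\qquad N^{1/2-\varepsilon}\le\frac1\nu\sum_{q=1}^\nu S_q\le N^{1/2+\varepsilon},$$
*and*
$$\forall k\in[1,N]\qquad\frac1\nu\sum_{q=1}^\nu\min(S_q,k)\ge N^{-\varepsilon}\sqrt k .$$

The truncated mean of the total progeny of a critical branching process with finite variance is of order $\sqrt k$. In this integrated sense, the avalanches are at least as heavy-tailed as critical trees, on all polynomial scales. The exponents do not depend on $a,b,R,\gamma$, on the field or on the update rule. The condition $b>0$ is essential, since for $a=b=0$ every avalanche of the ascending branch has size one.

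The picture behind these theorems comes from physics. The linear pseudogap goes back to Palmer and Pond [10]. Müller and Wyart [9] argued that slow driving forces frustrated infinite-range systems to be marginally stable in this way, and the random-field version of [12] was simulated in [11]. The description of the stabilities as random walks appears in [3] and in mean-field models of plasticity [5, 8]. Those models use fresh noise at each step, whereas quenched couplings create strong correlations [14].

On the rigorous side, Huang and Sellke [7] showed that low-degree algorithms cannot find gapped local optima of the SK model, and SOC has been established for activated random walk [6]. To our knowledge, neither the pseudogap exponent nor the number of avalanches had been proved for a driven spin glass.

Three limitations should be stated. The model simulated in [12] has $\gamma=R=0$. It lies on the boundary of our parameter set and we do not cover it; there, the predicted mean $\sqrt N$ concerns the magnetization jump rather than the number of flips. Next, we bound the tail of the sizes but do not identify its exponent. Finally, we do not exclude additional macroscopic avalanches, which are expected for large $a$.

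In section 2 we collect general results on the dynamics. In section 3 we describe the strategy, and in section 4 we prove theorems 1 and 2. The appendix contains a persistence estimate for Gaussian sums.

## 2. General results on the model

### 2.1. Conventions

We fix $M\ge1$ such that $[-M,M]$ contains $I$, and also $H_0$ if it is finite. The positive constants $c,C$ depend only on $a,b,R,\gamma,M$, and $N$ is always large. We set
$$L=\exp\big((\log N)^{3/4}\big),$$
so that $L=N^{o(1)}$ and $e^{C\sqrt{\log N}}=L^{o(1)}$. An event is *negligible* if its probability is $O(N^{-p})$ for every $p$, uniformly in the indices on which it depends.

If $g$ is a standard Gaussian vector, $|w|\le C$ and $\mathbb P(g\in A)\ge1/N$, then
$$\mathbb P(g+w\in A)\ge e^{-C'\sqrt{\log N}}\,\mathbb P(g\in A).\tag{1}$$
Indeed the left side equals $\mathbb E[\mathbf 1_A(g)e^{\langle w,g\rangle-|w|^2/2}]$, and the event $\langle w,g\rangle<-2|w|\sqrt{\log N}$ has probability at most $N^{-2}$.

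### 2.2. Frozen spins

A spin is *untouched* at time $t$ if it equals $-1$ at all times up to $t$. The flip of an untouched spin is called a *first flip*.

Let $K$ be a set of spins that are initially equal to $-1$. The *$K$-frozen dynamics* is obtained by never declaring the spins of $K$ unstable. Its trajectory, and the stabilities of the other spins along it, are measurable with respect to
$$\mathcal F_K=\sigma\Big(J_{ij},\ \ h_i-\sum_{k\in K}J_{ik}\ :\ i,j\notin K\Big).$$

**Lemma 3.** *If the spins of $K$ are untouched at time $t$, then the true and $K$-frozen trajectories agree up to time $t$. They also agree up to time $t$ if, along the frozen trajectory, $\lambda_k(\sigma(s),H_{s+1})>0$ for all $s<t$ and $k\in K$.*

**Proof.** We use induction on time. Ignoring spins that are not chosen changes neither the next field nor the next choice. In the second case, the spins of $K$ are stable at $\sigma(s)$ for every field up to $H_{s+1}$, so they play no role in that step. ∎

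Take $K=\{k\}$ and write $\hat h_j=h_j-J_{jk}$. Given $\mathcal F_{\{k\}}$, the variables $h_k$ and $(J_{kj})_{j\ne k}$ are independent, and $h_k$ has its original law. Each $J_{kj}$ is Gaussian, with variance and mean
$$v=\Big(\frac N{b^2}+\frac1{R^2}\Big)^{-1},\qquad\mu_j=v\Big(\frac a{b^2}-\frac{\hat h_j}{R^2}\Big).$$
Outside an event of $\mathcal F_{\{k\}}$ of probability at most $e^{-N}$, we have $|\hat h|^2\le CN$ and therefore
$$|\mu|^2\le Cv.\tag{2}$$

### 2.3. Penalizing unvisited configurations

**Lemma 4.** *Let $i\ne j$ and suppose that $(\sigma_i(s),\sigma_j(s))\ne(1,1)$ for all $s\le t$. Let $r\ge0$, and subtract $r/2$ from each of $J_{ij}$, $h_i$ and $h_j$. Then the trajectory up to time $t$ is unchanged. If moreover $\sigma_j(t)=1$, then $\lambda_i(\sigma(t),H_t)$ increases by $r$ and the other stabilities at time $t$ are unchanged.*

**Proof.** The stability $\lambda_i$ changes by $-r\sigma_i(1+\sigma_j)/2$, the stability $\lambda_j$ changes by $-r\sigma_j(1+\sigma_i)/2$, and the others do not change. At a visited configuration, the only effect is therefore to add $r$ to the stability of a spin whose flip would create the pattern $(1,1)$. No such spin is chosen in the first $t$ steps. By induction, the fields and the choices remain the same. ∎

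### 2.4. Returns

For a set $V$ of spins, let $J_V$ be the corresponding principal submatrix of $J$. Let $\mathcal G$ be the event
$$|h|^2\le CN\qquad\text{and}\qquad\forall V\quad\|J_V\|\le C(|V|/N)^{1/4}.$$
For $C$ large, its complement is negligible. Indeed, the norm of a symmetric $q\times q$ matrix with standard Gaussian entries off the diagonal and zero diagonal exceeds $C\sqrt q+z$ with probability at most $2e^{-z^2/4}$. We take $z=C(qN)^{1/4}$ and use $\binom Nq\le e^{2\sqrt{qN}}$.

A *return* in $(s,t]$ is a pair of consecutive flips of the same spin, at times $s<r<r'\le t$.

**Lemma 5.** *On $\mathcal G$, for all $s<t$, the number of returns in $(s,t]$ made of an upward flip followed by a downward flip is at most $C(t-s)^{3/2}N^{-1/2}$. If $H_t-H_{s+1}\le\gamma$, the same bound holds for the number of all returns in $(s,t]$.*

**Proof.** Let $u=t-s$. We may assume that $u\le cN$ for a small $c$, since otherwise the bound is trivial. For each return under consideration, of a spin $i$, the two instability conditions give
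$$\big|\big(J(\sigma(r')-\sigma(r))\big)_i\big|\ge\gamma .$$

Let $2^p\le u<2^{p+1}$. For $0\le k\le p$, consider the intervals $(s+q2^k,s+(q+1)2^k]$ contained in $(s,t]$. For such an interval $B$, let $\Delta_B$ be the increment of $\sigma$ over $B$. Set $\eta_k=c_1\gamma2^{-(p-k)/8}$, where the absolute constant $c_1$ is chosen so that $2\sum_k\eta_k<\gamma$.

The interval $(r,r']$ is a disjoint union of these intervals, with at most two of each length. One of them, say $B$ of length $2^k$, therefore satisfies $|(J\Delta_B)_i|\ge\eta_k$. Distinct returns give distinct pairs $(i,B)$.

Fix $B$ and let $n_B$ be the number of indices $i$ satisfying this inequality. Let $V$ consist of the support of $\Delta_B$ and $\min(n_B,2^k)$ of these indices. Then
$$\min(n_B,2^k)\le\frac{4\cdot2^k\,\|J_V\|^2}{\eta_k^2}\le C\,2^k\,2^{-(p-k)/4}\sqrt{u/N}.$$
Since $u\le cN$, the right side is less than $2^k$, so it bounds $n_B$. There are at most $u2^{-k}$ intervals of length $2^k$. Summing over these intervals and over $k$ proves the lemma. ∎

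## 3. Strategy of proof

### 3.1. Regular times

Set $\widetilde H_t=\max(H_t,-M)$. For $s<t$, let
$$d(s,t)=\#\{j:\sigma_j(s)\ne\sigma_j(t)\},\qquad\vartheta(s,t)=\widetilde H_t-H_{s+1}.$$
Given a constant $C_0$, we call the time $t$ *regular* if the trajectory is defined up to $t$ and the following conditions hold.

* **(R1)** We have $H_t\le M$ and $t\le C_0N$, and at least $N/\log N$ spins are untouched at time $t$.
* **(R2)** For all $s<t$, $\ d(s,t)+N\vartheta(s,t)^2\ge(t-s)/C_0$.
* **(R3)** For all $s<t$ with $\vartheta(s,t)\le\gamma$, $\ t-s-d(s,t)\le C_0(t-s)^{3/2}N^{-1/2}$.

Regularity depends only on the trajectory up to time $t$. It therefore makes sense for frozen dynamics, and it is preserved by the transformation of lemma 4.

**Proposition 6.** *If $C_0$ is large enough then, with probability tending to $1$, every time $t$ with $H_t\le M$ is regular.*

**Proof.** We first work on $\mathcal G$. Let
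$$E(\sigma)=-\tfrac12\langle\sigma,J\sigma\rangle-\langle h,\sigma\rangle,\qquad m_t=\sum_i\sigma_i(t).$$
The instability of the spin flipped at time $r$ reads
$$2\gamma\le E(\sigma(r-1))-E(\sigma(r))+H_r(m_r-m_{r-1}).$$
On $\mathcal G$ we have $|E(\sigma)-E(\sigma')|\le C\sqrt N|\sigma-\sigma'|$. Summation by parts gives
$$2\gamma(t-s)\le C\sqrt{Nd(s,t)}+H_t(m_t-m_s)-\sum_{r=s+1}^{t-1}(H_{r+1}-H_r)(m_r-m_s).\tag{3}$$
For $H_t\le M$, we have $H_t(m_t-m_s)\le2Md(s,t)+2N(\widetilde H_t-H_t)$, hence
$$2\gamma(t-s)\le C\sqrt{Nd(s,t)}+2N\vartheta(s,t).\tag{4}$$

Taking $s=0$ gives $t\le C_1N$ for a constant $C_1$. For a quench this follows from (4). For $H_0=-\infty$ it follows from (3), since $m_r\ge m_0$.

Condition (R3) follows from lemma 5, because $t-s-d(s,t)$ is at most twice the number of returns. Condition (R2) is immediate if $\vartheta(s,t)>\gamma$. Otherwise it follows from lemma 5 when $t-s\le cN$, as then $d(s,t)\ge(t-s)/2$, and from (4) when $t-s>cN$.

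It remains to count the untouched spins. Let $z=(\log\log N)^{1/4}$ and $p=\mathbb P(h_1\le-z)$, so that $p\log N\to\infty$. Suppose that $\sigma_k(0)=-1$, that $h_k\le-z$, and that $k$ flips by time $C_1N$ at a field at most $M$. By lemma 3, the $\{k\}$-frozen trajectory $\sigma'$ then satisfies
$$\max_{s\le C_1N}(J\sigma'(s))_k\ge z-M .$$

Given $\mathcal F_{\{k\}}$, the process on the left is Gaussian and independent of $h_k$. Its increments have variance at most $4v|s-s'|$, and its mean is bounded when (2) holds. By the Sudakov–Fernique comparison with Brownian motion, the positive part of its maximum has conditional expectation at most $C$. The event considered thus has probability at most $p\,(C/(z-M)+e^{-N})=o(p)$.

With probability tending to $1$, at least $pN/4$ spins satisfy $\sigma_k(0)=-1$ and $h_k\le-z$. By Markov's inequality, with probability tending to $1$ at least $pN/8\ge N/\log N$ of them stay untouched as long as $H_t\le M$. ∎

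We now fix $C_0$. A *good stop* is a regular stop $t$ with $H_t\ge-M$.

### 3.2. Sketch of proof

If each flip gave fresh independent kicks to the other spins, the stabilities would be random walks killed at $0$, and their density would vanish linearly there. Here the couplings are quenched and the order of the flips depends on all of them. We do not try to describe their law given the past. We only use modifications of the disorder that leave the past unchanged.

**Step 1.** We resample the couplings of one untouched spin, in the spirit of the cavity method. This shows that many untouched spins are close to instability. It also shows that a stop cannot occur unless many of the preceding flips were first flips.

**Step 2.** These first flips do give independent kicks to the other spins. Too many nearly unstable spins would then make a stop very unlikely. This gives the upper bound on the pseudogap.

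**Step 3.** Comparing the two bounds shows that the field cannot advance by $y$ in much fewer than $Ny^2$ flips.

**Step 4.** Lemma 4 allows us to delay an avalanche without changing the past. Hence most stops are followed by a field increment of at least $N^{-1/2-o(1)}$.

**Step 5.** We combine these estimates.

## 4. Proof of theorems 1 and 2

### Step 1: Untouched spins near the threshold

**Lemma 7.** *Let $t\le C_0N$ and $n\in[L^2,N/L^2]$ be integers, let $x=\sqrt{n/N}$ and let $y\in[0,1]$. Set $t_0=\max(t-n,0)$. Outside a negligible event, the following statements hold.*

*(a) If $t$ is regular and $\vartheta(s,t)\ge y$ for all $s<t_0$, then at least $Nx(x+y)/L$ untouched spins satisfy $\lambda_k(\sigma(t),\widetilde H_t)\in[2x,3x]$.*

*(b) If $t$ is a good stop, then $(t_0,t]$ contains at least $n/L^2$ first flips.*

**Proof.** We treat two settings together.

* In setting (a), we use the true dynamics, every spin is *eligible*, and $Q=[2x,3x]$.
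* In setting (b), we fix a set $W$ of fewer than $n/L^2$ spins. We run the true dynamics up to time $t_0$, and from then on we freeze the untouched spins outside $W$. The eligible spins are those outside $W$. We take $y=0$ and $Q=[-x/2,-x/4]$.

In both settings, let $\mathcal R$ be the event that $t$ is regular for the dynamics in question and that $\vartheta(s,t)\ge y$ for all $s<t_0$. A spin $k$ is *counted* if it is eligible, untouched at time $t$, and $\lambda_k(\sigma(t),\widetilde H_t)\in Q$. Let $Z$ be the number of counted spins, and let $\pi_z=\mathbb P(\mathcal R,\ Z=z)$.

Fix an eligible $k$ with $\sigma_k(0)=-1$, and run the same dynamics with $k$ frozen from the start. Let $A_k(z)\in\mathcal F_{\{k\}}$ be the event that this trajectory has the properties defining $\mathcal R$ and that exactly $z$ spins other than $k$ are counted. Along this trajectory, for $1\le u\le t$,
$$\lambda_k(\sigma(t-u),H_{t-u+1})=\lambda_k(\sigma(t),\widetilde H_t)+\vartheta_u+Y_u,\tag{5}$$
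where
$$\vartheta_u=\vartheta(t-u,t),\qquad Y_u=2\sum_{j\in D_u}J_{kj}\sigma_j(t),\qquad D_u=\{j:\sigma_j(t-u)\ne\sigma_j(t)\}.$$

We condition on $\mathcal F_{\{k\}}$ and assume that $A_k(z)$ and (2) hold. The vector $(J_{kj}\sigma_j(t)/\sqrt v)_{j\neq k}$ is then a standard Gaussian vector shifted by a vector of bounded norm. By (R2) and (R3), proposition A.1 applies, with $\beta=2\sqrt{Nv}$. Together with (1), it shows that with conditional probability at least $(x+y)e^{-C\sqrt{\log N}}$,
$$Y_u+\vartheta_u\ge-x\ \text{ for all }u,\qquad Y_u+\vartheta_u\ge x\ \text{ for }u>n,\qquad|(J\sigma(t))_k|\le C(\log N)^{1/4}.$$

Given such couplings, the condition $\lambda_k(\sigma(t),\widetilde H_t)\in Q$ asks $h_k$ to lie in an interval of length at least $x/4$, within distance $C(\log N)^{1/4}$ of the origin. All these conditions therefore hold with conditional probability at least
$$p=x(x+y)e^{-C\sqrt{\log N}}.$$
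When they hold, (5) is positive for all $u$ in setting (a), and for all $u>n$ in setting (b). By lemma 3, unfreezing $k$ does not change the trajectory up to time $t$. So $\mathcal R$ holds, $k$ is counted, and $Z=z+1$.

In the other direction, $A_k(z)$ occurs whenever $\mathcal R$ holds, $Z=z$, and the eligible spin $k$ is untouched at time $t$ but not counted. Summing over $k$, we obtain
$$(z+1)\pi_{z+1}\ge p\sum_k\big(\mathbb P(A_k(z))-e^{-N}\big)\ge p\Big(\frac N{\log N}-\frac n{L^2}-z\Big)\pi_z-pNe^{-N}.$$

Let $z_*=Nx(x+y)/L$, so that $L\le z_*\le2N/L^2$. For $z\le3z_*$, the last bracket is at least $N/(2\log N)$, and $pN/(2\log N)\ge2(z+1)$. Hence $\pi_z\le\pi_{z+1}/2+Ne^{-N}$. Iterating this inequality gives
$$\forall z\le z_*\qquad\pi_z\le2^{-z_*}+2Ne^{-N}.\tag{6}$$
This proves (a).

For (b), suppose that $t$ is a good stop and that the set $W$ of spins making a first flip in $(t_0,t]$ has fewer than $n/L^2$ elements. The dynamics of setting (b) for this $W$ agrees with the true one up to time $t$. Since $t$ is a stop, $Z=0$. By (6) and a union bound over $W$, this has probability at most
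$$(N+1)^{n/L^2}\big(2^{-n/L}+2Ne^{-N}\big),$$
which is negligible. ∎

### Step 2: The upper bound on the pseudogap

**Lemma 8.** *Outside a negligible event, every good stop $t$ satisfies*
$$\forall x\ge N^{-1/2}\qquad\mathcal N_t(x)\le L^{10}Nx^2 .$$

**Proof.** The bound is trivial for $x\ge L^{-5}$. For smaller $x$, we take $n=\lceil L^4Nx^2\rceil$. It is then enough to show, for each $t$ and each integer $n\in[L^4,N/L^5]$, that the event
$$t\text{ is a good stop and }\ \mathcal N_t(x_n)>Ln,\qquad\text{where }x_n=L^{-2}\sqrt{n/N},\tag{7}$$
is negligible.

Let $t_0=\max(t-n,0)$. We may assume that $\mathcal G$ and the conclusion of lemma 7(b) hold. By lemma 5, at most $CnL^{-5/2}$ of the first flips in $(t_0,t]$ are undone by time $t$. Hence $\sigma(t)$ is obtained from $\sigma(t_0)$ by flipping a set $D$ of at most $n$ spins, and $D$ contains a set $W$ of at least $n/(2L^2)$ spins that are untouched at time $t_0$. Choose $H\in x_n\mathbb Z$ with $|H-H_t|\le x_n$. There are at most $(N+1)^{2n+1}$ possible triples $(W,D,H)$.

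Now fix a deterministic triple. Let $\tau$ be the configuration of the $W$-frozen dynamics at time $t_0$, with the spins of $D$ flipped. It is $\mathcal F_W$-measurable. For $i\notin W$, with $\xi_i=\sum_{j\in W}J_{ij}$,
$$(J\tau)_i+h_i=\sum_{j\notin W}J_{ij}\tau_j+(h_i-\xi_i)+2\xi_i .$$
The first two terms are $\mathcal F_W$-measurable. Given $\mathcal F_W$, the variables $\xi_i$ are independent Gaussians of variance
$$\Big(\frac N{b^2|W|}+\frac1{R^2}\Big)^{-1}\ge\frac{c|W|}N .$$
Thus the stabilities $\lambda_i(\tau,H)$, $i\notin W$, are conditionally independent Gaussians with a standard deviation $\varsigma\ge cLx_n$.

Let $p_i$ and $q_i$ be the conditional probabilities that $\lambda_i(\tau,H)$ lies in $[-x_n,2x_n]$ and in $(-\infty,-x_n)$ respectively. If its conditional mean has modulus at least $\varsigma\log N$, then $p_i\le N^{-2}$. Otherwise its density varies by a factor at most $2$ on $[-7x_n,2x_n]$, and so $p_i\le q_i$.

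Let $X$ be the number of these stabilities that lie in $[-x_n,2x_n]$, and let $F$ be the event that none lies below $-x_n$. Then
$$\mathbb E\big[2^X\mathbf 1_F\,\big|\,\mathcal F_W\big]=\prod_{i\notin W}(1+p_i-q_i)\le2 .$$
On the event (7), the triple chosen above gives $\tau=\sigma(t)$, so $F$ holds and $X\ge(L-1)n$. The union of these events over all triples has probability at most $(N+1)^{2n+1}\,2^{1-(L-1)n}$, which is negligible. ∎

### Step 3: The number of flips needed to advance the field

**Lemma 9.** *Outside a negligible event, every good stop $t$ satisfies*
$$\forall s<t\qquad\min(H_t-H_{s+1},1)\le L^{13}\sqrt{(t-s)/N}.$$

**Proof.** Suppose that the inequality fails. Let $n=\max(t-s,\lceil L^2\rceil)$, $x=\sqrt{n/N}$ and $y=10L^{11}x$. Then
$$y\le20L^{12}\sqrt{(t-s)/N}\le\min(\vartheta(s,t),1).$$
In particular $n\le N/L^2$, and $\vartheta(s',t)\ge y$ for all $s'<t-n$. Lemma 7(a) gives $\mathcal N_t(3x)\ge10L^{10}Nx^2$, while lemma 8 gives $\mathcal N_t(3x)\le9L^{10}Nx^2$. This is a contradiction. We have used lemma 7 for only polynomially many triples $(t,n,y)$, so the exceptional event is negligible. ∎

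### Step 4: The number of stops

**Lemma 10.** *Let $\mathcal T$ be the set of good stops. Then $\mathbb E|\mathcal T|\le CL^{11}\sqrt N\log N$.*

**Proof.** Set
$$\Delta=\frac1{\sqrt N\log N},\qquad\delta=\frac\Delta{L^{11}} .$$
Call $t\in\mathcal T$ *short* if $H_{t+1}-H_t\le\delta$. The intervals $[H_t,H_{t+1})$ are disjoint, so at most $1+2M/\delta$ good stops are not short. We show that short stops are a minority in expectation. Since $|\mathcal T|\le C_0N+1$, negligible events contribute $o(1)$ to all the expectations below.

Let $t$ be short and let $i=i_{t+1}$. Then $\sigma_i(t)=-1$ and $0<\lambda_i(\sigma(t),H_t)\le\delta$. Let $j$ be the spin that made the last first flip up to time $t$, and let $t'$ be the time of that flip. Outside a negligible event:

* by lemma 7(b), this flip exists and $t-t'<\lceil L^2\rceil$;
* by lemma 9, $H_{t+1}-H_{t'}\le\gamma$;
* by lemma 5, no spin flips twice in $[t',t+1]$.

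It follows that
$$i\ne j,\qquad\sigma_j(t)=1,\qquad(\sigma_i(s),\sigma_j(s))\ne(1,1)\ \text{ for all }s\le t.\tag{8}$$

The sequence $\mathbf i=(i_1,\dots,i_t)$ determines $j$, and it determines whether a given spin $i$ satisfies (8). For each pair $(\mathbf i,i)$ satisfying (8), let $B(\mathbf i,i)$ be the event that the first $t$ flips are $\mathbf i$, that $t$ is a good stop, and that $\lambda_i(\sigma(t),H_t)\le\Delta$. Let $A(\mathbf i,i)$ be the part of this event on which $\lambda_i(\sigma(t),H_t)\le\delta$ and $|g_{ij}|,|g_i|,|g_j|\le\log N$.

We apply the translation of lemma 4 to $A(\mathbf i,i)$, with $r=q\delta$ for an integer $0\le q<\lfloor L^{11}\rfloor$. The trajectory up to time $t$ is unchanged and $t$ is still a good stop. The stability of $i$ now lies in $(q\delta,(q+1)\delta]$. These translates are therefore disjoint subsets of $B(\mathbf i,i)$.

Each translation moves $g_{ij},g_i,g_j$ by at most $C/\log N$. On $A(\mathbf i,i)$ it thus changes the Gaussian density by a bounded factor, and
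$$\mathbb P(A(\mathbf i,i))\le CL^{-11}\,\mathbb P(B(\mathbf i,i)).$$
We sum over $t$, $\mathbf i$ and $i$, and then use lemma 8 with $x=N^{-1/2}$:
$$\mathbb E\,\#\{\text{short stops}\}\le CL^{-11}\,\mathbb E\sum_{t\in\mathcal T}\mathcal N_t(\Delta)+o(1)\le\frac CL\,\mathbb E|\mathcal T|+o(1).$$
Hence $(1-C/L)\,\mathbb E|\mathcal T|\le1+2M/\delta+o(1)$, which proves the lemma. ∎

### Step 5: Conclusion

With probability tending to $1$, the conclusions of proposition 6 and of lemmas 8 and 9 hold, and so does lemma 7(a) with $y=0$ for all $t$ and $n$. By lemma 10 and Markov's inequality, we may also assume that $|\mathcal T|\le L^{12}\sqrt N$. On this event, every stop with $|H_t|\le M$ is good.

*The pseudogap.* Let $t$ be such a stop. For $L^2N^{-1/2}\le x\le1/L$, lemma 7(a) with $n=\lfloor Nx^2/9\rfloor$ gives $\mathcal N_t(x)\ge Nx^2/(10L)$. Since $\mathcal N_t$ is nondecreasing, this and lemma 8 yield
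$$\forall x\in[L^2N^{-1/2},1]\qquad L^{-4}Nx^2\le\mathcal N_t(x)\le L^{10}Nx^2 .$$
As $L=N^{o(1)}$, theorem 1 is proved.

*The number of avalanches.* Each avalanche with field in $I$ ends at a good stop, so $\nu\le L^{12}\sqrt N$.

For the lower bound, let $z\in I$ and let $t$ be the last time with $H_t\le z$. It is a regular stop, and $\widetilde H_t\le z$. Lemma 7(a) with $n=\lceil L^2\rceil$ provides a spin equal to $-1$ whose stability at the field $\widetilde H_t$ is at most $L^2N^{-1/2}$. Therefore
$$\text{for every }z\in I,\text{ some avalanche has its field in }(z,\ z+L^2N^{-1/2}].\tag{9}$$
This gives $\nu\ge|I|\sqrt N/(2L^2)$. Since $\sum_qS_q\le C_0N$, the mean size is at most $N^{1/2+o(1)}$.

*The sizes.* Let $1\le k\le N/L^{27}$ and $\ell=2L^{13}\sqrt{k/N}$, so that $\ell=o(1)$. The interval $I$ contains at least $|I|/(2\ell)$ disjoint intervals of the form $(z,z+\ell]$.

Consider one of them, and let $s+1$ and $t$ be the first and last flip times whose field lies in it. Then $t$ is a good stop, and $H_t-H_{s+1}\ge\ell/2$ by (9). Lemma 9 gives $t-s\ge k$. The avalanches in this interval have total size at least $k$, so they contribute at least $k$ to $\sum_q\min(S_q,k)$. Hence
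$$\sum_{q=1}^\nu\min(S_q,k)\ge\frac{|I|\sqrt{kN}}{4L^{13}} .$$
The left side is nondecreasing in $k$. The same bound therefore holds for all $k\le N$, with $L^{27}$ in place of $L^{13}$. Dividing by $\nu\le L^{12}\sqrt N$, we obtain
$$\forall k\in[1,N]\qquad\frac1\nu\sum_{q=1}^\nu\min(S_q,k)\ge L^{-40}\sqrt k .$$
The case $k=N$ gives the lower bound on the mean size. Theorem 2 is proved. ∎

## Appendix. A proposition on the persistence of Gaussian sums

**Proposition A.1.** *Let $g$ be a standard Gaussian vector with at most $N$ coordinates. Let $D_0=\emptyset,D_1,\dots,D_t$ be sets of coordinates, with $t\le C_0N$, such that consecutive sets differ by exactly one element. Let $0\le\vartheta_1\le\dots\le\vartheta_t$, and assume that for $1\le u\le t$,*
$$|D_u|+N\vartheta_u^2\ge u/C_0,\qquad\text{and}\qquad\vartheta_u\le\gamma\ \Longrightarrow\ u-|D_u|\le C_0u^{3/2}N^{-1/2}.$$
*Let $n\in[1,N/L^2]$ be an integer and $x=\sqrt{n/N}$. Let $y\in[0,1]$ satisfy $\vartheta_u\ge y$ for all $u>n$. For $\beta\in[b,2b]$, set $Y_u=\beta N^{-1/2}\sum_{j\in D_u}g_j$. Then, with probability at least $(x+y)e^{-C\sqrt{\log N}}$,*
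$$Y_u+\vartheta_u\ge-x\ \text{ for all }u,\qquad Y_u+\vartheta_u\ge x\ \text{ for all }u>n,\tag{10}$$
*and $\big|N^{-1/2}\sum_jg_j\big|\le(\log N)^{1/4}$.*

**Proof.** Let $u_0=N/(\log N)^{10}$. Let $u_1$ be the largest $u\le\min(t,u_0)$ with $\vartheta_u\le\gamma$, or $0$ if there is none.

*Short times.* Let $A$ be the event that (10) holds for $u\le u_1$. If step $r$ adds a coordinate $j$ that belongs to no earlier set, put $\zeta_r=g_j$. Otherwise let $\zeta_r$ be a new independent standard Gaussian variable. Then $B_u=\beta N^{-1/2}\sum_{r\le u}\zeta_r$ is a Gaussian random walk, and for $u\le u_1$,
$$\operatorname{Var}(B_u-Y_u)=\beta^2\,\frac{u-|D_u|}N\le\frac{Cu}{N(\log N)^5}.$$
Outside a negligible event, we thus have $|B_u-Y_u|\le e_u:=\sqrt{u/N}/\log N$ for all $u\le u_1$.

Consider a Brownian motion of variance $\beta^2$ per unit time. By scaling, with probability at least $c$ it stays above $-x$ on $[0,x^2]$ and exceeds $2x$ at time $x^2$. By the reflection principle, it then stays above $x-y$ up to time $1$ with conditional probability at least $c(x+y)$. So, with probability at least $c(x+y)$, the walk $(B_u)_{u\le u_1}$ is at least $-x$ for $u\le n$ and at least $x-y$ for $u>n$.

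Replacing $B_u$ by $B_u-e_u$ amounts to shifting $\zeta$ by a vector of squared norm
$$\frac1{\beta^2(\log N)^2}\sum_{r\le u_1}\big(\sqrt r-\sqrt{r-1}\big)^2\le C .$$
By (1), we conclude that $\mathbb P(A)\ge(x+y)e^{-C\sqrt{\log N}}$.

*Long times.* For $u>u_1$, either $u>u_0$ or $\vartheta_u>\gamma$. In both cases
$$\rho_u:=\sqrt{\operatorname{Var}Y_u}+\vartheta_u\ge c\sqrt{\max(u,u_0)/N}\ge2x .$$
With probability at least $0.15$, we have $Y_u+\vartheta_u\ge\rho_u$. Consider the block of times $u'\le t$ with $u\le u'\le u+c'\max(u,u_0)$. The Sudakov–Fernique comparison with Brownian motion gives
$$\mathbb E\max_{u'}\,(Y_u-Y_{u'})\le C\sqrt{c'\max(u,u_0)/N}.$$
For $c'$ small, this maximum exceeds $\rho_u/2$ with probability at most $0.05$. Since $\vartheta$ is nondecreasing, with probability at least $0.1$ we have $Y_{u'}+\vartheta_{u'}\ge x$ on the whole block.

At most $C\log\log N$ such blocks cover $(u_1,t]$. The corresponding events, and $A$, are increasing in $g$. By the Harris inequality,
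$$\mathbb P\big((10)\text{ holds}\big)\ge(\log N)^{-C}\,\mathbb P(A).$$

*The total sum.* The event $A$ depends on at most $u_0$ coordinates. Their contribution to $N^{-1/2}\sum_jg_j$ has variance at most $(\log N)^{-10}$, so it exceeds $1$ in modulus only on a negligible event. The contribution of the other coordinates is independent of $A$ and has variance at most $1$. Therefore
$$\mathbb P\Big(A,\ \Big|N^{-1/2}\sum_jg_j\Big|>(\log N)^{1/4}\Big)\le2e^{-c\sqrt{\log N}}\,\mathbb P(A)+O(N^{-2}).$$
This is less than half of $(\log N)^{-C}\,\mathbb P(A)$ for large $N$, and the proposition follows. ∎
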